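\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\ux}{\underline{x}_N}
\newcommand{\usig}{\underline{\sigma}}
\newcommand{\ep}{\epsilon}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\off}{\int_{x\neq y}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[A short proof for stochastic point vortices]{A Short Proof of the Mean-Field Limit of Stochastic Point Vortices with Multiplicative Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

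\begin{abstract}
Rosenzweig \cite{R} derived the two-dimensional Euler equation with transport noise and bounded vorticity from the stochastic point vortex model. His proof smears the point masses and uses the Christ--Journ\'e theorem on Calder\'on commutators. We give a proof that needs neither tool. Under the maps $x\mapsto x+zv(x)$, with $z$ complex, the modulated energy is a harmonic function of $z$ that is bounded below. The commutators to be estimated are its derivatives at $z=0$, so they are controlled by its value there. The statement printed in \cite{R} needs two corrections, and we show by examples that neither can be avoided.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Point vortices}
Let $\g(x)=-\frac1{2\pi}\ln|x|$ on $\R^2$, and let $\nabla^\perp=(-\partial_2,\partial_1)$. Flandoli, Gubinelli, and Priola \cite{FGP} perturbed the classical point vortex system by a random advection common to all the vortices. With equal intensities $1/N$, their model is
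\begin{equation}\label{eq:SPV}
dx_i=\frac1N\sum_{j\neq i}\nabla^\perp\g(x_i-x_j)\,dt+\sum_{k=1}^\infty\sigma_k(x_i)\circ dW^k,\qquad 1\le i\le N.
\end{equation}
The mean-field problem is to show that $\xi_N=\frac1N\sum_i\delta_{x_i}$ stays close to the solution of the stochastic Euler equation
\begin{equation}\label{eq:SE}
d\xi+u\cdot\nabla\xi\,dt+\sum_{k=1}^\infty\sigma_k\cdot\nabla\xi\circ dW^k=0,\qquad u=\nabla^\perp\g*\xi .
\end{equation}

Coghi and Maurelli \cite{CM} did this for a regularized interaction. Rosenzweig \cite{R} treated the true interaction with the modulated energy of Duerinckx \cite{D} and Serfaty \cite{S}. The difficulty is to bound the first two variations of this energy along a transport, known as commutators, by the energy itself. In \cite{R} they are bounded for regular measures by the multilinear singular integral theory of Christ and Journ\'e \cite{CJ}. The bounds are then transferred to point masses by smearing each mass at its own radius.

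Nguyen, Rosenzweig, and Serfaty \cite{NRS} extended this two-step scheme to Riesz interactions. Rosenzweig and Serfaty \cite{RS} obtained sharp estimates of every order. They also use smearing, and at higher order in the Coulomb case they use either Calder\'on commutators or an elliptic argument that needs more derivatives of the transport. Hess-Childs, Rosenzweig, and Serfaty \cite{HRS} avoided smearing at first order, by means of Kato--Ponce estimates and again with more than Lipschitz regularity. See \cite{Rsurv} for a survey. We show here that, in the plane, the estimates of all orders follow in a few lines from a lower bound on the energy.

\subsection{Main results}
As in \cite{R}, the $W^k$ are independent real Brownian motions, the initial data are deterministic, and the $\sigma_k$ are smooth and divergence-free with $\sum_k\|\sigma_k\|_{W^{1,\infty}}^2<\infty$. Put
\[
\|\nabla\usig\|^2=\sum_k\|\nabla\sigma_k\|_{L^\infty}^2,\qquad b=\frac12\sum_k(\sigma_k\cdot\nabla)\sigma_k .
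\]
The bounded field $b$ is the drift that appears when \eqref{eq:SPV} is written in It\^o form. Given a bound $M$ for the vorticity, we set $\ell=M^{-1/2}$ and use the log-Lipschitz seminorm
\[
[v]=\sup_{x\neq y}\frac{|v(x)-v(y)|}{|x-y|\ln(e+\ell/|x-y|)}\le\|\nabla v\|_{L^\infty}.
\]
The \emph{modulated energy} of distinct points $\ux=(x_1,\dots,x_N)$ and a probability density $\mu$ is
\begin{equation}\label{eq:F}
F(\ux,\mu)=\off\g(x-y)\,d\rho^{\otimes2}(x,y),\qquad \rho=\frac1N\sum_{i=1}^N\delta_{x_i}-\mu .
\end{equation}
Solutions are defined in Section \ref{ssec:sol}.

\begin{thm}[Main result]\label{thm:main}
The following is true with an absolute constant $C>0$. Let $\xi$ be a weak solution of \eqref{eq:SE} on $[0,T]$ with density bounded by $M$ and with $\int\ln\jp{x}\,d\xi^0<\infty$. Let $\ux$ be a strong solution of \eqref{eq:SPV}. Write $F_t=F(\ux(t),\xi(t))$ and
\[
\Lambda=M+\|\nabla\usig\|^2+[b],\qquad a(t)=\max\Big\{|F_0|,\frac1N\Big\}+\frac{C\Lambda t(\ln N)^2}{N}.
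\]
If $t\in[0,T]$, $M\ln N\le N$, and $C\Lambda t<\ln\ln(1/a(t))$, then
\begin{equation}\label{eq:main}
\E|F_t|\le a(t)^{e^{-C\Lambda t}}.
\end{equation}
\end{thm}

\begin{remark}
In the setting of \cite{R} one has $M=\|\xi^0\|_{L^\infty}$, because $\xi(t)$ is the push-forward of $\xi^0$ by a measure-preserving flow. This fact belongs to the well-posedness theory, which \cite{R} takes as given. See \cite[Theorems 2.10 and 2.14]{BFM} for the torus, and \cite[Theorem 1.5]{GLN} for the plane with finitely many fields in $C^3_b$. Our proof uses only the bound $M$.
\end{remark}

\begin{remark}[Two corrections]
The statement printed as \cite[Theorem 1.1]{R} has $|F_0|$ in place of $\max\{|F_0|,1/N\}$, and its $\Lambda$ lacks the term $[b]$. We do not prove that statement verbatim, because it is false. Proposition \ref{prop:counter} shows that each change is needed, even if $C$ may depend on the noise.

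Both changes can be traced in the original argument. That argument ends with $(F_0^2+(\ln N/N)^2)^{1/2}$, which is at least our maximum, rather than with $|F_0|$. It also handles $b$ through the inequality $\|\nabla((\sigma_k\cdot\nabla)\sigma_k)\|_{L^\infty}\le\|\nabla\sigma_k\|_{L^\infty}^2$, which overlooks the second derivatives of $\sigma_k$. Whenever that inequality is valid, $[b]\le\|\nabla\usig\|^2$. So Theorem \ref{thm:main} contains the estimate which the argument of \cite{R} yields.
\end{remark}

\begin{remark}[Recovering the printed inequality]
The term $1/N$ can be dropped if $|F_0|\ge1/N$. After increasing $C$ by one, it can also be dropped if $\Lambda t(\ln N)^2\ge1$, which holds for each fixed $t>0$ once $N$ is large. The term $[b]$ vanishes under the normalization $\sum_k\sigma_k\otimes\sigma_k=cI$ of \cite{BFM}. For any fixed noise with $b$ log-Lipschitz, as is presumed in \cite[Section 1.3]{R}, $[b]$ grows at most logarithmically in $M$. It can then be absorbed into a constant $C$ depending on the noise.
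\end{remark}

\subsection{Road map of proofs}
It\^o's formula expresses $dF_t$ through the commutators
\begin{equation}\label{eq:An}
A_n[v]=\off\nabla^n\g(x-y):(v(x)-v(y))^{\otimes n}\,d\rho^{\otimes2}(x,y),\qquad n=1,2 .
\end{equation}
These are the derivatives at $z=0$ of the energy of $\rho$ transported by $x\mapsto x+zv(x)$. We identify $\R^2$ with $\C$ and let $z$ be complex. The transported energy is then
\[
F(\ux,\mu)-\frac1{2\pi}\off\ln\Big|1+z\,\frac{v(x)-v(y)}{x-y}\Big|\,d\rho^{\otimes2},
\]
which is harmonic for $|z|<1/\|\nabla v\|_{L^\infty}$. It is also a modulated energy, hence nonnegative up to a small error. The derivatives of a nonnegative harmonic function at the center of a disc are bounded by its value there, and this is the commutator estimate. The argument applies directly to point masses. It is specific to the planar logarithmic kernel.

Several ingredients are borrowed. The outer scheme, consisting of It\^o's formula, a regularized absolute value, and an Osgood argument, is that of \cite{R}. The mollification of a log-Lipschitz field comes from \cite{Rdet}, and the variation along $x+zv(x)$ for real $z$ from Lebl\'e and Serfaty \cite{LS}. Lemma \ref{lem:pos} is a lower bound of Onsager's type \cite{O}, and it splits the kernel in the manner of \cite{HRS}. The harmonicity of logarithmic energy under a holomorphic motion is familiar in complex dynamics (see, e.g., \cite{BC}). Harnack's inequality along such motions is central to Astala's work \cite{A}, and reading off commutators as Taylor coefficients in a complex parameter goes back at least to \cite{CRW}. We have not seen these complex-analytic ideas applied to the modulated energy before.

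\subsection{Organization of article}
Section \ref{sec:pre} fixes notation and the notions of solution. Section \ref{sec:ME} proves the lower bound, Section \ref{sec:key} the commutator estimates, and Section \ref{sec:MR} the theorem. The counterexamples are in Appendix \ref{sec:app}, which the proof does not use.

\section{Preliminaries}\label{sec:pre}

\subsection{Notation and bounded densities}
We write $\jp{x}=(1+|x|^2)^{1/2}$, and $A\lesssim B$ means that $A\le CB$ with an absolute constant $C$.

Let $\mu\le M$ be a probability density and let $f\ge0$ be nonincreasing. The integral $\int f(|x-y|)\,d\mu(y)$ is largest when $\mu$ equals $M$ on a disc centered at $x$, and that disc has radius less than $\ell$. Hence
\begin{equation}\label{eq:bath}
\int f(|x-y|)\,d\mu(y)\le2\pi M\int_0^\ell f(s)\,s\,ds,\qquad\text{and in particular}\qquad\int\frac{d\mu(y)}{|x-y|}\le2\pi\sqrt M .
\end{equation}
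This gives the classical bounds for $u=\nabla^\perp\g*\mu$:
\begin{equation}\label{eq:u}
\|u\|_{L^\infty}\le\sqrt M,\qquad [u]\le6M .
\end{equation}
For the second, put $r=|x-y|$ and note that $|\nabla\g(x-w)-\nabla\g(y-w)|=r/(2\pi|x-w||y-w|)$. On the half-plane of points $w$ closer to $x$ than to $y$, we have $|y-w|\ge(|x-w|+r)/3$. By \eqref{eq:bath}, this half-plane contributes at most $3Mr\ln(1+\ell/r)$ to $|u(x)-u(y)|$. The other half-plane is symmetric.

\subsection{Stochastic Euler equation}\label{ssec:sol}
A \emph{weak solution} of \eqref{eq:SE} with density bounded by $M$ is a progressively measurable family of probability densities $\xi(t)\le M$ such that, for each $f\in C_c^\infty(\R^2)$,
\begin{equation}\label{eq:weak}
d\jp{\xi,f}=\Big\langle\xi,\ (u+b)\cdot\nabla f+\frac12\sum_k\sigma_k^{\otimes2}:\nabla^2f\Big\rangle dt+\sum_k\jp{\xi,\sigma_k\cdot\nabla f}\,dW^k .
\end{equation}
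The coefficients are bounded, so a cutoff extends \eqref{eq:weak} to all smooth $f$ with $f,\nabla f,\nabla^2f$ bounded.

A \emph{strong solution} of \eqref{eq:SPV} is a continuous adapted solution whose points remain distinct. By It\^o's formula, $\xi_N$ then satisfies \eqref{eq:weak} with $u$ replaced by
\[
u_N(x_i)=\frac1N\sum_{j\neq i}\nabla^\perp\g(x_i-x_j).
\]

\section{The Modulated Energy}\label{sec:ME}

Call $(\ux,\mu)$ \emph{admissible} if the points are distinct and $\mu$ is a bounded probability density with $\int\ln\jp{x}\,d\mu<\infty$. The integral \eqref{eq:F} then converges absolutely. For $\eta>0$, let
\[
k_\eta(x)=\frac1{2\pi}\ln\Big(1+\frac{\eta}{|x|}\Big)\ge0 .
\]
The next lemma is the only property of the energy that we need.

\begin{lemma}\label{lem:pos}
For every admissible pair and every $\eta>0$,
\begin{equation}\label{eq:pos}
0\le\off k_\eta(x-y)\,d|\rho|^{\otimes2}\le F(\ux,\mu)-\frac{\ln\eta}{2\pi N}+4\eta\|\mu\|_{L^\infty}^{1/2}.
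\end{equation}
\end{lemma}

\begin{proof}
By Frullani's formula,
\[
\g(x)-k_\eta(x)=-\frac1{2\pi}\ln(|x|+\eta)=\frac1{2\pi}\int_0^\infty\big(e^{-s\eta}e^{-s|x|}-e^{-s}\big)\frac{ds}s .
\]
For fixed $x$ the integrand has one sign, so Fubini's theorem applies when we integrate against $\rho^{\otimes2}$. The term $e^{-s}$ drops out, since $\rho$ has mass zero. The Fourier transform $2\pi s(s^2+|\zeta|^2)^{-3/2}$ of $e^{-s|x|}$ is positive. As the diagonal has $\rho^{\otimes2}$-measure $1/N$, we obtain
\begin{equation}\label{eq:split}
0\le-\frac1{2\pi}\int\ln(|x-y|+\eta)\,d\rho^{\otimes2}=F(\ux,\mu)-\frac{\ln\eta}{2\pi N}-\off k_\eta(x-y)\,d\rho^{\otimes2}.
\end{equation}
Since $|\rho|=\xi_N+\mu$, replacing $\rho$ by $|\rho|$ increases the last integral by $4\int k_\eta*\mu\,d\xi_N$. This is at most $4\eta\|\mu\|_{L^\infty}^{1/2}$, by \eqref{eq:bath} and the bound $k_\eta(x)\le\eta/(2\pi|x|)$.
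\end{proof}

\begin{remark}
Keeping only $s\in[1,2]$ in this proof, with $\eta=1/N$, gives
\[
\|\rho\|_{H^{-3/2}}^2\lesssim|F(\ux,\mu)|+\big(\ln N+\|\mu\|_{L^\infty}^{1/2}\big)/N .
\]
Thus \eqref{eq:main} is a quantitative form of the convergence $\xi_N\to\xi$.
\end{remark}

\section{Key Propositions}\label{sec:key}

Fix an admissible pair with $\mu\le M$, and for $\eta>0$ put
\begin{equation}\label{eq:E}
\Ec_\eta=F(\ux,\mu)-\frac{\ln\eta}{2\pi N}+8\eta\sqrt M .
\end{equation}

\begin{prop}\label{prop:Lip}
If $v$ is Lipschitz, then for all $n\ge1$ and $\eta>0$,
\[
|A_n[v]|\le2\,n!\,\big(2\|\nabla v\|_{L^\infty}\big)^n\,\Ec_\eta .
\]
\end{prop}

\begin{prop}\label{prop:LL}
If $[v]<\infty$, then for all $\eta>0$,
\[
|A_1[v]|\lesssim[v]\ln(e+\ell/\eta)\,\Ec_\eta .
\]
\end{prop}

\subsection{Proof of Proposition \ref{prop:Lip}}
We may assume that $v$ is not constant. Let $r=1/(2\|\nabla v\|_{L^\infty})$. For complex $|z|\le r$, the map $\Psi_z(x)=x+zv(x)$ satisfies
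\[
\tfrac12|x-y|\le|\Psi_z(x)-\Psi_z(y)|\le\tfrac32|x-y| .
\]
So the pair $(\Psi_z\ux,\Psi_z\#\mu)$ is admissible. Moreover $\Psi_z\#\mu\le4M$, because $\Psi_z^{-1}$ is $2$-Lipschitz. Lemma \ref{lem:pos} therefore gives
\[
H(z):=F(\Psi_z\ux,\Psi_z\#\mu)-\frac{\ln\eta}{2\pi N}+8\eta\sqrt M\ge0 .
\]
Let $q=(v(x)-v(y))/(x-y)$, a quotient of complex numbers, so that $|zq|\le\frac12$. Then
\[
H(z)=\Ec_\eta-\frac1{2\pi}\off\ln|1+zq|\,d\rho^{\otimes2}=\Ec_\eta+\Re\sum_{n\ge1}c_nz^n,\qquad c_n=\frac{(-1)^n}{2\pi n}\off q^n\,d\rho^{\otimes2},
\]
with uniform convergence on $|z|\le r$. Differentiating $n$ times along the real axis shows that $A_n[v]=n!\,\Re c_n$. Since $H\ge0$,
\[
|c_n|r^n=\Big|\frac1\pi\int_0^{2\pi}H(re^{i\theta})e^{-in\theta}\,d\theta\Big|\le\frac1\pi\int_0^{2\pi}H(re^{i\theta})\,d\theta=2\Ec_\eta .
\]
This last step is Carath\'eodory's classical coefficient inequality. \qed

\subsection{Proof of Proposition \ref{prop:LL}}
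Let $\lambda=\ln(e+\ell/\eta)\ge1$. Let $v_\eta$ be a standard mollification of $v$ at scale $\eta$, and put $w=v-v_\eta$. Since $r\mapsto r\ln(e+\ell/r)$ is increasing,
\[
\|\nabla v_\eta\|_{L^\infty}\lesssim[v]\lambda,\qquad\|w\|_{L^\infty}\le[v]\lambda\eta .
\]
Proposition \ref{prop:Lip} gives $|A_1[v_\eta]|\lesssim[v]\lambda\Ec_\eta$. For the remainder, we claim that
\begin{equation}\label{eq:w}
\frac{|w(x)-w(y)|}{|x-y|}\lesssim[v]\lambda\,k_\eta(x-y).
\end{equation}
Let $r=|x-y|$. If $r\ge\eta$, the left side is at most $2[v]\lambda\eta/r$, and $\eta/r\lesssim\ln(1+\eta/r)$. If $r<\eta$, the left side is at most
\[
[v]\ln(e+\ell/r)+\|\nabla v_\eta\|_{L^\infty}\lesssim[v]\big(\lambda+\ln(\eta/r)\big)\lesssim[v]\lambda\ln(1+\eta/r).
\]
This proves \eqref{eq:w}. By Lemma \ref{lem:pos},
\[
|A_1[w]|\lesssim[v]\lambda\off k_\eta(x-y)\,d|\rho|^{\otimes2}\le[v]\lambda\,\Ec_\eta .
\]
Adding the two bounds finishes the proof. \qed

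\section{Proof of Main Results}\label{sec:MR}

From now on $\rho=\xi_N(t)-\xi(t)$. We first justify the It\^o formula for the energy, which is stated without proof in \cite{R}. It uses only the boundedness of $b$.

\begin{lemma}\label{lem:Ito}
Almost surely, $(\ux(t),\xi(t))$ is admissible for all $t\le T$, and
\begin{equation}\label{eq:Ito}
dF_t=D_t\,dt+\sum_kA_1[\sigma_k]\,dW^k,\qquad D_t=A_1[u+b]+\frac12\sum_kA_2[\sigma_k].
\end{equation}
The stochastic integral is a square-integrable martingale.
\end{lemma}

\begin{proof}
Fix a smooth odd function $\theta$ with $0\le\theta'\le1$ that is the identity on $[-1,1]$ and constant on $[2,\infty)$. Put $\theta_n(r)=n\theta(r/n)$. The functions $\theta_n(\ln\jp{x})$ have first and second derivatives bounded uniformly in $n$. Using them in \eqref{eq:weak}, Doob's inequality and Fatou's lemma give $\E\sup_{t\le T}\int\ln\jp{x}\,d\xi(t)<\infty$. This proves admissibility.

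Let $\varphi\in C_c^\infty(\R^2)$ be even. Subtract \eqref{eq:weak} from the corresponding equation for $\xi_N$, take $f=e^{\pm i\zeta\cdot x}$, and apply It\^o's product rule to $|\widehat\rho(\zeta)|^2$. Integrating against $\widehat\varphi(\zeta)\,d\zeta$ with the stochastic Fubini theorem gives
\begin{equation}\label{eq:Itophi}
\begin{split}
d\int\varphi(x-y)\,d\rho^{\otimes2}&=\Big(A_1^\varphi[u+b]+\frac12\sum_kA_2^\varphi[\sigma_k]\Big)dt+\sum_kA_1^\varphi[\sigma_k]\,dW^k\\
&\quad+\frac2N\sum_i(u_N-u)(x_i)\cdot(\nabla\varphi*\rho)(x_i)\,dt ,
\end{split}
\end{equation}
where $A_n^\varphi$ is \eqref{eq:An} with $\varphi$ in place of $\g$. Adding a constant to $\varphi$ changes nothing, since $\rho$ has mass zero. We may therefore take $\varphi=\varphi_n=\theta_n\circ\g$, which is constant near $0$ and near infinity. The diagonal contributes the constant $\varphi_n(0)/N$ to the integral on the left, so it can be removed.

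Every $x\neq0$ has a neighborhood on which $\varphi_n=\g$ for large $n$. Also
\[
|\varphi_n|\le|\g|,\qquad|\nabla\varphi_n|\lesssim|x|^{-1},\qquad|\nabla^2\varphi_n|\lesssim|x|^{-2}.
\]
Hence $|A_j^{\varphi_n}[\sigma_k]|\lesssim\|\nabla\sigma_k\|_{L^\infty}^j$ for $j=1,2$, and the stochastic integrals converge in $L^2$, uniformly in time. On each path the vortices stay a positive distance apart on $[0,T]$. By \eqref{eq:bath} and the boundedness of $u+b$, dominated convergence then applies to all the other terms. Finally,
\[
(\nabla\varphi_n*\rho)(x_i)\longrightarrow\frac1N\sum_{j\neq i}\nabla\g(x_i-x_j)-(\nabla\g*\xi)(x_i).
\]
Rotating this vector by a right angle gives $(u_N-u)(x_i)$, so the last term of \eqref{eq:Itophi} tends to zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The hypotheses force $\Lambda<\infty$ and $1/N\le a(t)<1/e$. Thus $N\ge3$ and $M\le N$.

\emph{Step 1: the coefficients.} For $\ep\in[N^{-2},e^{-1}]$, take $\eta=\ep\ell$ in \eqref{eq:E}. Then $-\ln\eta\le\frac52\ln N$ and $\ln(e+\ell/\eta)\le2\ln(1/\ep)$. In particular $\Ec_\eta\le|F_s|+(\ln N)/N+8\ep$ at each time $s$. Apply Proposition \ref{prop:LL} to $u+b$, using \eqref{eq:u}, and Proposition \ref{prop:Lip} to each $\sigma_k$. This gives
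\begin{equation}\label{eq:coef}
|D_s|\lesssim\Lambda\ln\frac1\ep\,\Big(|F_s|+\frac{\ln N}N+\ep\Big),\qquad S_s:=\sum_kA_1[\sigma_k]^2\lesssim\Lambda\Big(|F_s|+\frac{\ln N}N\Big)^2,
\end{equation}
where we chose $\ep=N^{-2}$ in the second bound.

\emph{Step 2: the absolute value.} Let $\phi(r)=|r|$ for $|r|\ge1/N$, and let $\phi(r)=(3+6N^2r^2-N^4r^4)/(8N)$ otherwise. This function is $C^2$ and satisfies
\[
\max\Big\{|r|,\frac3{8N}\Big\}\le\phi(r)\le\max\Big\{|r|,\frac1N\Big\},\qquad|\phi'|\le1,\qquad0\le\phi''\le\frac{3N}2\mathbf 1_{|r|\le1/N}.
\]
By It\^o's formula, $d\phi(F_s)=B_s\,ds+dm_s$. Here $m$ is a square-integrable martingale and $B_s=\phi'(F_s)D_s+\frac12\phi''(F_s)S_s$. By \eqref{eq:coef}, there is an absolute constant $C_1$ such that
\begin{equation}\label{eq:B}
|B_s|\le C_1\Lambda\Big(\big(\phi(F_s)+\ep\big)\ln\frac1\ep+\frac{(\ln N)^2}N\Big)\qquad\text{for all }\ep\in[N^{-2},e^{-1}].
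\end{equation}
With $\ep=e^{-1}$, Gronwall's lemma bounds $\sup_{s\le T}\phi(F_s)$ on each path by a deterministic multiple of $1+\sup_{s\le T}|m_s|$, which is integrable. So $s\mapsto\E\phi(F_s)$ is absolutely continuous, with derivative $\E B_s$.

\emph{Step 3: conclusion.} Let $C=2C_1$, and for $0\le s\le t$ define
\[
Z(s)=\E\phi(F_s)+C_1\Lambda(t-s)\frac{(\ln N)^2}N .
\]
Then $Z\ge3/(8N)\ge N^{-2}$ and $Z(0)\le a(t)<1/e$. As long as $Z\le1/e$, we may take $\ep=Z(s)$ in \eqref{eq:B}. This gives $Z'\le C\Lambda Z\ln(1/Z)$ almost everywhere, and so
\[
\ln\ln\frac1{Z(s)}\ge\ln\ln\frac1{a(t)}-C\Lambda s .
\]
By hypothesis the right side is positive for $s\le t$. Hence $Z$ does not reach $1/e$, and the inequality holds at $s=t$. Since $\E|F_t|\le Z(t)$, this is \eqref{eq:main}.
\end{proof}

\appendix
\section{Necessity of the two corrections}\label{sec:app}

\begin{prop}\label{prop:counter}
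\leavevmode
\begin{enumerate}
\item[(i)] For each $N\ge3$ there are data, and a noise consisting of one field in $C_c^\infty$, for which Theorem \ref{thm:main} with $|F_0|$ in place of $\max\{|F_0|,1/N\}$ fails for every $C$.
\item[(ii)] There is a fixed noise satisfying the standing assumptions for which Theorem \ref{thm:main} with $[b]$ omitted from $\Lambda$ fails for every $C$.
\end{enumerate}
\end{prop}

\begin{proof}
We begin with two short-time bounds. Let $\tau$ be the first time that some vortex has moved by a quarter of the initial minimal distance. Up to time $\tau$, the coefficients in \eqref{eq:SPV} and \eqref{eq:Ito} are bounded. The Burkholder--Davis--Gundy inequality gives $\mathbf P(\tau\le t)=O(t^3)$, so $\E|F_t|\ge\E|F_{t\wedge\tau}|-o(t)$ by Cauchy--Schwarz. The coefficients in \eqref{eq:Ito} are continuous at time $0$, because $\xi$ is weakly continuous with bounded density. Therefore, as $t\downarrow0$,
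\begin{equation}\label{eq:short}
\E|F_t|\ge F_0+tD_0+o(t),\qquad\text{and}\qquad\E|F_t|\ge\sqrt{2tS_0/\pi}+o(\sqrt t)\quad\text{if }F_0=0 .
\end{equation}
In both examples $|F_0|<1/e$ and $M\le1/\pi$, so the hypotheses on $N$ and $t$ hold for small $t$.

(i) Let $\mu$ be uniform on the unit disc. The mean of $F(\ux,\mu)$ over independent points of law $\mu$ is $-\frac1N\int\g*\mu\,d\mu=-1/(8\pi N)$. So $F<0$ on a nonempty open set of configurations in the open disc. There $\Delta_{x_1}F=2/(\pi N)$, so we can choose a configuration with $F<0$ and $\nabla_{x_1}F\neq0$. Dilating the points and $\mu$ by $\kappa>1$ adds $(\ln\kappa)/(2\pi N)$ to $F$, and we choose $\kappa$ to make $F_0=0$.

Let $\sigma_1$ be divergence-free, supported in a small ball about $x_1$, and equal to $\nabla_{x_1}F$ at $x_1$. Its flow preserves $\xi^0$ and fixes the other vortices, so $A_1[\sigma_1]=|\nabla_{x_1}F|^2>0$. By \eqref{eq:short}, $\E|F_t|\ge c\sqrt t$ for small $t$, with $c>0$. The claimed upper bound is $O(t)$.

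(ii) Write $x=(x^1,x^2)$. Fix $h\in C_c^\infty((-1,1))$ with $h'(r)=r$ for $|r|\le\frac12$, and put $R_k=e^{k^2}$. Take
\[
\sigma_k(x)=2^{-k}\Big(1,\ R_k^{-1}h\big(R_k(x^1-3k)\big)\Big),\qquad\text{so that}\qquad b(x)=\frac12\sum_k4^{-k}\Big(0,\ h'\big(R_k(x^1-3k)\big)\Big).
\]
Let $x_1=(3N,0)$, and let $\xi^0$ be uniform on the unit disc centered at $x_1$. Let $x_1,x_3,\dots,x_N$ be $N-1$ points of $x_1+\sqrt{\pi/N}\,\mathbb Z^2$ nearest to $x_1$, and let $x_2=x_1+(1,-1)/(2R_N)$.

As $N\to\infty$, the pair $\{x_1,x_2\}$ contributes $1/\pi+o(1)$ to $F_0$. The remaining terms sum to $o(1)$, by convergence of Riemann sums. Thus $1/N<F_0<1/e$ for large $N$. The same pair contributes $4^{-N-1}e^{N^2}/(\pi N^2)$ to $A_1[b]$. The rest of $A_1[b]$ is $O(\sqrt N)$, because $b$ is bounded and all other pairs are $\gtrsim N^{-1/2}$ apart. The other terms of $D_0$ are $O(1)$, by Propositions \ref{prop:Lip} and \ref{prop:LL} with $\eta=\ell$. Hence $D_0\to\infty$.

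The claimed upper bound equals $F_0$ at $t=0$. Its derivative there is at most $C(M+\|\nabla\usig\|^2)$, which does not depend on $N$. For large $N$ this contradicts \eqref{eq:short}.

It remains to note that the solutions exist in both examples. For the vortices, the interaction conserves $\sum_i|x_i|^2$ and $\sum_{i\neq j}\g(x_i-x_j)$. Since $b$ is bounded and locally Lipschitz, It\^o's formula for these two quantities excludes escape and collision. For \eqref{eq:SE}, example (i) is covered by \cite[Theorem 1.5]{GLN}. In example (ii), the first coordinate of each fluid particle moves by $\sum_k2^{-k}W^k_t+O(t)$. Up to stopping times tending to infinity, the support of $\xi$ therefore meets only finitely many of the strips where some $\sigma_k$ is nonconstant. The remaining fields act as a single constant field, and the same theorem applies.
\end{proof}

\end{document}
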